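\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\GU}{\mathrm{GU}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sle}{\widehat{\mathfrak{sl}}_e}
\newcommand{\slinf}{\mathfrak{sl}_\infty}
\newcommand{\sR}{{}^*\!R}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\title[Harish-Chandra series of finite unitary groups]{A short proof of the Harish-Chandra branching rule for finite unitary groups}
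\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Norton showed that, at a large enough unitary prime, the cuspidal support of a unipotent module of a finite unitary group can be read from two crystals on a level $2$ Fock space. We give a short proof, under the same hypotheses, whose combinatorial part is a single inequality between sets of integers. The classification of cuspidal unipotent modules, which came from a categorical Heisenberg action and was an input to the original proof, is obtained as a corollary.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\kk$ be a field of characteristic $\ell>0$ prime to $q$. The simple modules in the unipotent blocks of $\kk\GU_n(q)$ can be sorted in two ways. Unitriangularity of the decomposition matrix gives each of them a partition of $n$ as a label. Harish-Chandra theory gives each of them a cuspidal support, that is, a cuspidal module of a Levi subgroup whose induction maps onto it. This raises the problem of \textit{computing the cuspidal support from the partition.} For large unitary primes it was solved by Norton \cite{N}, and the purpose of this paper is to give a simpler proof of her theorem. Write $\st_d$ for the simple unipotent $\kk\GL_d(q^2)$-module with label $(1^d)$.

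\begin{main}[Theorem \ref{thm:main}]
Let $e$ be the order of $-q$ modulo $\ell$, and suppose that $e\geq3$ is odd and $\ell>n/e$. For a partition $\lambda$ of $n$, let $r$ and $k$ be the depths of $\tau(\lambda)$ in the $\sle$-crystal and the $\slinf$-crystal, and let $\tau(\lambda_0)$ be the source of its component for the two crystals together. Put $n'=n-2(ek+r)$. Then the unipotent module $X_\lambda$ has cuspidal support
\[
\bigl(\GU_{n'}(q)\times\GL_e(q^2)^{\times k}\times\GL_1(q^2)^{\times r},\;
X_{\lambda_0}\otimes\st_e^{\otimes k}\otimes\st_1^{\otimes r}\bigr).
\]
\end{main}

\noindent The map $\tau$ is the twisted $2$-quotient, recalled in Section \ref{sec:comb}. The part of the statement that concerns the $\sle$-crystal is the weak branching rule, conjectured by Gerber, Hiss and Jacon \cite{GHJ} and proved by Dudas, Varagnolo and Vasserot \cite{DVV1}. We start from it, as \cite{N} does. What has to be explained is the role of the $\slinf$-crystal, which originates in the theory of rational Cherednik algebras \cite{SV,Los} and was made explicit in \cite{Ger1,Ger2,GN}.

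The proof in \cite{N} rests on a second substantial theorem of Dudas, Varagnolo and Vasserot: $X_\lambda$ is cuspidal exactly when $\tau(\lambda)$ is a source of both crystals \cite[Theorem 5.10]{DVV2}. This is the cuspidal case of the Main Theorem, and it was proved by adapting the categorical Heisenberg action of \cite{SV}. Norton then locates summands of induced projective modules by studying thickened ribbons in the dominance order, treats depth one separately in order to find a Hecke algebra parameter, and finishes by induction.

We keep her plan of combining triangularity with a count of simple modules, and simplify it in two ways. First, we do not use \cite{DVV2}. The induction can be run without knowing that $X_{\lambda_0}$ is cuspidal, and it then proves this too. The Hecke algebra parameter comes instead from a few lines about vertices, using Kn\"orr's theorem \cite{Kn}. That vertices determine this parameter is due to Gruber \cite[Proposition 2.3.5]{Gru}, as pointed out in \cite{N}. Second, we use neither projective modules nor ribbons. On the ordinary $e$-runner abacus of $\lambda$, adding a column in the $\slinf$-crystal just moves the $c$ largest beads of each runner, and the lexicographic comparison we need takes one paragraph (Lemma \ref{lem:compare}). No lemma of \cite{N} is used. Apart from the weak branching rule, the representation theory we quote dates from before 2000.

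\textbf{Overview of the paper.} Section \ref{sec:comb} describes the crystals in terms of beads and proves the comparison lemma. Section \ref{sec:groups} states the results on finite groups that we need. Section \ref{sec:proof} proves the Main Theorem.

\section{Beads and crystal graphs}\label{sec:comb}

\subsection{Partitions and runners}
Fix an odd integer $e\geq3$, and let $\cP(j)$ be the set of partitions of $j$. The \emph{beads} of a partition $\lambda$ are the elements of $\beta(\lambda)=\{\lambda_i-i+1\mid i\geq1\}$. The residue classes modulo $e$ in $\Z$ are called \emph{runners}.

For $A\subset\Z$ bounded above, put $\|A\|=\sum_{a\in A}3^a$. If $A\neq A'$, then $\|A\|>\|A'\|$ precisely when the largest element of their symmetric difference lies in $A$. Writing $\leq$ for the lexicographic order on partitions, we therefore have $\nu\leq\mu$ if and only if $\|\beta(\nu)\|\leq\|\beta(\mu)\|$.

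We say that $\lambda$ is obtained from $\nu$ by \emph{raising} a finite set $S\subset\beta(\nu)$ if $\beta(\lambda)$ is the disjoint union of $\beta(\nu)\setminus S$ and $S+2$. In that case
\begin{equation}\label{eq:raise}
\|\beta(\lambda)\|=\|\beta(\nu)\|+8\|S\|.
\end{equation}
The $e$-core is unchanged exactly when each runner gains as many beads as it loses. Since $2$ generates $\Z/e\Z$, this gives
\begin{equation}\label{eq:core}
\text{$\lambda$ and $\nu$ have the same $e$-core}\iff
\text{$S$ meets all runners equally often.}
\end{equation}

\subsection{The twisted $2$-quotient and the two crystals}
Let $\lambda$ have $2$-core $(t,t-1,\dots,1)$. Put $\epsilon=e$ if $t$ is even and $\epsilon=0$ if $t$ is odd. The charged bipartition $\tau(\lambda)$ of \cite{GHJ}, in the conventions of \cite[Section 2.3]{N}, is the one whose abacus $\cA\subset\Z\times\{1,2\}$ is the preimage of $\beta(\lambda)$ under the bijection
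\begin{equation}\label{eq:tau}
(x,1)\mapsto 2x+\epsilon,\qquad (x,2)\mapsto 2x-e+\epsilon .
\end{equation}
We call $x$ the column and $j$ the row of $(x,j)$. The charge $(s_1,s_2)$ depends only on $t$ and satisfies $s_2-s_1=t+(e+1)/2$. Moving a bead of $\cA$ one column to the right adds $2$ to the corresponding bead of $\lambda$.

We use $\tau$ to transport the $\sle$- and $\slinf$-crystals of these Fock spaces to the set of partitions. Each component of either crystal has a unique source, and the \emph{depth} of a vertex is its distance from that source. We call a partition \emph{periodic} if it is a source of the $\sle$-crystal, and a \emph{double source} if it is a source of both crystals.

The \emph{first period} of an abacus, if it exists, is a sequence of beads
\[
(x,j_1),\ (x-1,j_2),\ \dots,\ (x-e+1,j_e),\qquad j_1\geq\dots\geq j_e,
\]
such that $x$ is the largest occupied column and each $j_i$ is the smallest occupied row of its column. Deleting it and repeating defines the second period, and so on. A partition $\mu$ is periodic if and only if this process never stops \cite[Theorem 5.9]{JL}. We then write $P_j(\mu)\subset\beta(\mu)$ for the image of the $j$th period under \eqref{eq:tau}. The following description is all we need to know about the $\slinf$-crystal.

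\begin{theorem}[\cite{Los,Ger1,Ger2,GN}]\label{thm:crystal}
The two crystals commute. The $\slinf$-component of a double source $\lambda_0$ consists of distinct periodic partitions $\tilde a_\sigma(\lambda_0)$, one for each partition $\sigma$. The vertex $\tilde a_\sigma(\lambda_0)$ has depth $|\sigma|$, and
\[
P_j(\tilde a_\sigma(\lambda_0))=P_j(\lambda_0)+2\sigma_j\qquad(j\geq1).
\]
Every periodic partition equals $\tilde a_\sigma(\lambda_0)$ for exactly one pair $(\lambda_0,\sigma)$.
\end{theorem}

For $\mu=\tilde a_\sigma(\lambda_0)$ and $c\geq1$, put $\mu^{+c}=\tilde a_{\sigma+(1^c)}(\lambda_0)$. Thus $\mu^{+c}$ is obtained from $\mu$ by raising $P_1(\mu)\cup\dots\cup P_c(\mu)$.

\subsection{Periods and the lexicographic order}
The first assertion of the next lemma is implicit in the proof of \cite[Theorem 3.3]{N}.

\begin{lemma}\label{lem:period}
If $\mu$ is periodic, then $P_j(\mu)$ consists of the $j$th largest bead of $\mu$ on each runner. Any two elements of $P_j(\mu)$ differ by less than $2e$.
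\end{lemma}

\begin{proof}
The positions that \eqref{eq:tau} sends to a given runner are, in decreasing order of their images,
\[
\dots,\ (y+e,1),\ (y+e,2),\ (y,1),\ (y,2),\ (y-e,1),\ \dots
\]
for some $y$. By its definition, the first period therefore takes the largest bead of each runner. Deleting it and repeating gives the first assertion.

Two beads of a period in the same row have images at most $2(e-1)$ apart. If they are in different rows, the one in row $2$ lies $d$ columns to the right of the other, with $0<d<e$, and the images are $|2d-e|<e$ apart.
\end{proof}

In particular, $\mu^{+c}$ has the same $e$-core as $\mu$, by \eqref{eq:core}.

\begin{lemma}\label{lem:compare}
Let $\mu$ be periodic, $c\geq1$ and $\nu\leq\mu$. If $\lambda$ is obtained from $\nu$ by raising a set $S$ with exactly $c$ beads on each runner, then $\lambda\leq\mu^{+c}$.
\end{lemma}

\begin{proof}
Write $P_j=P_j(\mu)$ and $S_0=P_1\cup\dots\cup P_c$. By \eqref{eq:raise}, it is enough to show that $\|S\|\leq\|S_0\|$. If this fails, there is $y\in S\setminus S_0$ such that $S$ and $S_0$ agree above $y$. Both sets have $c$ elements on the runner of $y$, so the bead of $P_c$ on that runner is at most $y-e$. All larger beads of $\mu$ on that runner lie in $S_0$, so $y\notin\beta(\mu)$. Since $y\in\beta(\nu)$ and $\nu\leq\mu$, there is some $x>y$ in $\beta(\mu)\setminus\beta(\nu)$. Then $x\notin S$, hence $x\notin S_0$, and so the bead of $P_c$ on the runner of $x$ is at least $x+e$. We have found two elements of $P_c$ more than $2e$ apart, contrary to Lemma \ref{lem:period}.
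\end{proof}

\begin{example}\label{ex}
Let $e=3$ and take the double source $\mu=21^4$. Then
\[
\beta(\mu)=\{2,0,-1,-2,-3,-5,-6,\dots\},\qquad P_1=\{2,0,-2\},\qquad P_2=\{-1,-3,-5\}.
\]
Raising $P_1$ once gives $\tilde a_{(1)}(\mu)=432^21$, and raising it twice gives $\tilde a_{(2)}(\mu)=65421$. Raising $P_1\cup P_2$ gives $\tilde a_{(1^2)}(\mu)=43^42$.
\end{example}

\section{Unipotent modules of finite unitary groups}\label{sec:groups}

From now on $q$, $\ell$, $e$ and $n$ are as in the Main Theorem. Then $\ell$ is odd, $\ell\mid q^e+1$, and $q^2$ has order $e$ modulo $\ell$. The field $\kk$ is a splitting field for all subgroups of $\GU_n(q)$, so nothing changes if we take it to be algebraically closed. We write $G_m=\GU_m(q)$, and consider only $m\leq n$.

\subsection{Labels and blocks}
Let $\chi_\lambda$ be the ordinary unipotent character of $G_{|\lambda|}$ with label $\lambda$, and let $\St_d$ be the Steinberg character of $\GL_d(q^2)$. By the composition factors of a character we mean those of its reduction modulo $\ell$.

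\begin{theorem}[\cite{Geck,Dip,FS1}]\label{thm:tri}
The simple modules in unipotent blocks of $\kk G_m$ are the $X_\lambda$, $\lambda\in\cP(m)$. The module $X_\lambda$ is a composition factor of $\chi_\lambda$. If it is a composition factor of $\chi_\nu$, then $\nu\leq\lambda$, and $\nu$ and $\lambda$ have the same $e$-core. The only unipotent character of $\GL_d(q^2)$ having $\st_d$ as a composition factor is $\St_d$.
\end{theorem}

Recall that the \emph{$e$-weight} of $\lambda$ is the number of $e$-hooks removed in passing to its $e$-core. Let $\ell^a$ be the $\ell$-part of $q^e+1$, so that $a\geq1$.

\begin{theorem}[\cite{FS1}]\label{thm:defect}
If $\lambda$ has $e$-weight $w$, the defect groups of the block of $X_\lambda$ are isomorphic to Sylow $\ell$-subgroups of $G_{ew}$. For $w<\ell$ they are abelian of order $\ell^{aw}$.
\end{theorem}

\begin{theorem}[\cite{Kn}]\label{thm:knorr}
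If a block of a finite group has abelian defect groups, then these are the vertices of each of its simple modules.
\end{theorem}

\subsection{Harish-Chandra theory}
The standard Levi subgroups of a unitary group have the form $G_m\times M$, where $M$ is a product of groups $\GL_d(q^2)$. Harish-Chandra induction $R$ and restriction $\sR$ are exact, biadjoint and transitive, and they satisfy the Mackey formula. They commute with reduction modulo $\ell$, and they preserve sums of unipotent characters and modules in unipotent blocks. A module is \emph{cuspidal} if all its proper Harish-Chandra restrictions vanish. Every simple module is a quotient of $R_L^G(Z)$ for a simple cuspidal $\kk L$-module $Z$. The pair $(L,Z)$ is unique up to conjugacy and is its \emph{cuspidal support} \cite{Hiss}. The simple modules with a given cuspidal support form a \emph{Harish-Chandra series}.

In characteristic $0$, induction from $G_m\times\GL_d(q^2)$ is computed through $\tau$ by induction in Weyl groups of type $B$ \cite{HL,FS2}. By the Pieri rule, inducing with $\St_d$ adds vertical strips with $d$ boxes in total to the two components. In terms of beads:

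\begin{theorem}\label{thm:pieri}
The character $\chi_\nu\otimes\St_d$ is a constituent of $\sR(\chi_\lambda)$ if and only if $\lambda$ is obtained from $\nu$ by raising a set of $d$ beads.
\end{theorem}

For $d<e\ell$, the only cuspidal unipotent modules of the groups $\GL_d(q^2)$ are $\st_1$ and $\st_e$ \cite{DD}. Hence every $X_\lambda$ has a cuspidal support of the form
\begin{equation}\label{eq:shape}
\bigl(G_{|\mu|}\times\GL_e(q^2)^{\times j}\times\GL_1(q^2)^{\times i},\;
X_\mu\otimes\st_e^{\otimes j}\otimes\st_1^{\otimes i}\bigr),
\end{equation}
with $X_\mu$ cuspidal. When $i=0$, we denote the corresponding series by $\cE_j(\mu)$.

Let us say that $X_\lambda$ \emph{lies over} $X_\nu$ if some $X_\nu\otimes Z$ is a composition factor of the Harish-Chandra restriction of $X_\lambda$ to a standard Levi subgroup $G_{|\nu|}\times M$. This relation is reflexive and transitive, and a cuspidal module lies only over itself. The following is a standard consequence of the Mackey formula.

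\begin{lemma}\label{lem:mackey}
If $X_\lambda$ has cuspidal support \eqref{eq:shape} and lies over $X_\nu$, then $|\mu|<|\nu|$ or $\mu=\nu$.
\end{lemma}

\begin{proof}
Write $(L,Z)$ for \eqref{eq:shape}, and let $L'=G_{|\nu|}\times M$ be as in the definition. The module $\sR_{L'}(X_\lambda)$ is a nonzero quotient of $\sR_{L'}R_L(Z)$. Since $Z$ is cuspidal, the latter is a sum of modules $R_{{}^gL}^{L'}({}^gZ)$, where $g$ represents an element of the Weyl group and ${}^gL\leq L'$. Such an inclusion puts the unitary factor of ${}^gL$ inside that of $L'$, so $|\mu|\leq|\nu|$. If $|\mu|=|\nu|$, then $g$ acts on this factor by an inner automorphism. Each summand is then a sum of copies of $X_\mu$ as a $G_{|\nu|}$-module, so $\mu=\nu$.
\end{proof}

\subsection{Weak branching and Hecke algebras}

\begin{theorem}[{\cite[Theorem B]{DVV1}}]\label{thm:weak}
There is an arrow $\nu\to\lambda$ in the $\sle$-crystal if and only if $X_\lambda$ is a quotient of $R(X_\nu\otimes\st_1)$.
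\end{theorem}

By adjunction, $\lambda$ is therefore periodic if and only if the restriction of $X_\lambda$ to $G_{|\lambda|-2}\times\GL_1(q^2)$ vanishes. In particular, labels of cuspidal modules are periodic, and if $\lambda$ is periodic then $i=0$ in \eqref{eq:shape}.

\begin{theorem}[{\cite[Theorem 2.4, Lemma 3.15, Proposition 4.4]{GHM}}]\label{thm:hecke}
Let $X_\mu$ be cuspidal and $j\geq1$. The series $\cE_j(\mu)$ is in bijection with the simple modules of a Hecke algebra of type $B_j$ over $\kk$, whose generators $T_0,\dots,T_{j-1}$ satisfy the braid relations and
\[
(T_0-Q)(T_0+1)=0,\qquad T_1^2=\dots=T_{j-1}^2=1
\]
for some $Q\in\kk^\times$. If $Q\neq-1$, the $\kk G_{|\mu|+2e}$-module $R(X_\mu\otimes\st_e)$ is semisimple.
\end{theorem}

\section{The branching rule}\label{sec:proof}

Let $\lambda\in\cP(n)$ have depth $r$ in the $\sle$-crystal and depth $k$ in the $\slinf$-crystal, and let $\widehat\lambda$ be the source of its $\sle$-component. By Theorem \ref{thm:crystal}, we have $\widehat\lambda=\tilde a_\sigma(\lambda_0)$ with $|\sigma|=k$, where $\lambda_0$ is the double source of the joint component of $\lambda$. Its size is $n'=n-2(ek+r)$.

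\begin{theorem}[Norton]\label{thm:main}
Suppose that $e\geq3$ is odd and $\ell>n/e$. Then $X_\lambda$ has cuspidal support
\[
\bigl(G_{n'}\times\GL_e(q^2)^{\times k}\times\GL_1(q^2)^{\times r},\;
X_{\lambda_0}\otimes\st_e^{\otimes k}\otimes\st_1^{\otimes r}\bigr).
\]
\end{theorem}

\subsection{Outline of the proof}\leavevmode

\noindent\textbf{Step 1.} Triangularity shows that $X_{\tilde a_\sigma(\lambda_0)}$ lies over $X_{\lambda_0}$. So either its cuspidal support is the predicted one, or it belongs to a series $\cE_j(\mu)$ with $|\mu|<|\lambda_0|$.

\noindent\textbf{Step 2.} Such a series has at most $|\cP(j)|$ members.

\noindent\textbf{Step 3.} By induction it already contains the $|\cP(j)|$ modules $X_{\tilde a_\rho(\mu)}$, so it has no room for another.

\subsection{The proof}
Step 1 is the counterpart of \cite[Theorem 3.3]{N} for restriction of simple modules. It makes no assumption of cuspidality.

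\begin{proposition}\label{prop:over}
If $\lambda_0$ is a double source, then $X_{\tilde a_\sigma(\lambda_0)}$ lies over $X_{\lambda_0}$.
\end{proposition}

\begin{proof}
Building $\sigma$ one column at a time, it suffices to show that $X_{\mu^{+c}}$ lies over $X_\mu$ when $\mu$ is periodic. Let $\sR$ denote restriction to $G_{|\mu|}\times\GL_{ec}(q^2)$, and put $Z=X_\mu\otimes\st_{ec}$. We use Theorems \ref{thm:tri} and \ref{thm:pieri} throughout.

The character $\sR(\chi_{\mu^{+c}})$ contains $\chi_\mu\otimes\St_{ec}$, so it has $Z$ as a composition factor. Hence $Z$ is a composition factor of $\sR(X_\kappa)$ for some composition factor $X_\kappa$ of $\chi_{\mu^{+c}}$. Here $\kappa\geq\mu^{+c}$, and $\kappa$ has the same $e$-core as $\mu^{+c}$ and $\mu$.

Since $X_\kappa$ occurs in $\chi_\kappa$, the module $Z$ also occurs in an irreducible constituent of $\sR(\chi_\kappa)$. This constituent must be $\chi_\nu\otimes\St_{ec}$, for some $\nu\leq\mu$ with the same $e$-core as $\mu$. So $\kappa$ is obtained from $\nu$ by raising $ec$ beads, and by \eqref{eq:core} there are $c$ of them on each runner. Lemma \ref{lem:compare} gives $\kappa\leq\mu^{+c}$. Thus $\kappa=\mu^{+c}$, as required.
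\end{proof}

\begin{corollary}\label{cor:source}
If $X_\mu$ is cuspidal, then $\mu$ is a double source.
\end{corollary}

\begin{proof}
The partition $\mu$ is periodic, say $\mu=\tilde a_\rho(\mu_0)$. Then $X_\mu$ lies over $X_{\mu_0}$, so $\mu=\mu_0$.
\end{proof}

The hypothesis on $\tilde a_{(1)}(\mu)$ in Step 2 will be supplied by the induction.

\begin{proposition}\label{prop:count}
Let $X_\mu$ be cuspidal and $j\geq1$, with $|\mu|+2ej\leq n$. If $X_{\tilde a_{(1)}(\mu)}\in\cE_1(\mu)$, then $|\cE_j(\mu)|\leq|\cP(j)|$.
\end{proposition}

\begin{proof}
We first show that $Q=-1$ in Theorem \ref{thm:hecke}. Otherwise $Y=X_{\tilde a_{(1)}(\mu)}$ is a direct summand of $R(X_\mu\otimes\st_e)$. Let $w$ be the $e$-weight of $\mu$. Then $\tilde a_{(1)}(\mu)$ has $e$-weight $w+2\leq n/e<\ell$. By Theorems \ref{thm:defect} and \ref{thm:knorr}, the vertices of $Y$ have order $\ell^{a(w+2)}$.

On the other hand, a Sylow $\ell$-subgroup of $\GL_e(q^2)$ has order $\ell^a$. So $X_\mu\otimes\st_e$ is projective relative to a subgroup $D$ of order $\ell^{a(w+1)}$. The unipotent radical of a parabolic subgroup has order prime to $\ell$, so inflation to the parabolic subgroup preserves relative $D$-projectivity, as does induction. Thus $Y$ is relatively $D$-projective, a contradiction.

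Now $T_1,\dots,T_{j-1}$ satisfy the relations of the symmetric group $S_j$, while $x_1=T_0+1$ has square zero and commutes with $T_2,\dots,T_{j-1}$. Conjugation by $S_j$ therefore permutes the elements $x_1,\dots,x_j$, where $x_{i+1}=T_ix_iT_i$, as it permutes their indices. The braid relation between $T_0$ and $T_1$ says that $x_1x_2=x_2x_1$, so all the $x_i$ commute. They therefore generate a nilpotent ideal. Modulo this ideal the Hecke algebra is a quotient of $\kk S_j$, which has at most $|\cP(j)|$ simple modules.
\end{proof}

\begin{theorem}\label{thm:periodic}
Let $\lambda_0$ be a double source and $\sigma$ a partition with $|\lambda_0|+2e|\sigma|\leq n$. Then $X_{\lambda_0}$ is cuspidal and $X_{\tilde a_\sigma(\lambda_0)}\in\cE_{|\sigma|}(\lambda_0)$.
\end{theorem}

\begin{proof}
We argue by induction on $|\lambda_0|$, for all $\sigma$ at once. Since $\tilde a_\sigma(\lambda_0)$ is periodic, $X_{\tilde a_\sigma(\lambda_0)}$ belongs to a series $\cE_j(\mu)$, where $X_\mu$ is cuspidal and $|\mu|+2ej=|\lambda_0|+2e|\sigma|$. By Proposition \ref{prop:over} and Lemma \ref{lem:mackey}, either $\mu=\lambda_0$, and we are done, or $|\mu|<|\lambda_0|$.

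In the second case $j\geq1$, and $\mu$ is a double source by Corollary \ref{cor:source}. By induction, $X_{\tilde a_\rho(\mu)}\in\cE_{|\rho|}(\mu)$ whenever $|\rho|\leq j$. Taking $\rho=(1)$ shows that Proposition \ref{prop:count} applies. Hence the $|\cP(j)|$ distinct modules $X_{\tilde a_\rho(\mu)}$, $\rho\in\cP(j)$, exhaust $\cE_j(\mu)$. It follows that $\tilde a_\sigma(\lambda_0)=\tilde a_\rho(\mu)$ for some $\rho$. As $\mu\neq\lambda_0$, this contradicts the uniqueness in Theorem \ref{thm:crystal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Follow a path of length $r$ from $\widehat\lambda$ to $\lambda$ in the $\sle$-crystal. By Theorem \ref{thm:weak} and exactness of induction, $X_\lambda$ is a quotient of $R(X_{\widehat\lambda}\otimes\st_1^{\otimes r})$. By Theorem \ref{thm:periodic}, it is then a quotient of $R(X_{\lambda_0}\otimes\st_e^{\otimes k}\otimes\st_1^{\otimes r})$, and the module being induced is simple and cuspidal.
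\end{proof}

The case $r=k=0$ recovers \cite[Theorem 5.10]{DVV2} in our range of $\ell$.

\begin{corollary}
Under the hypotheses of Theorem \ref{thm:main}, the module $X_\lambda$ is cuspidal if and only if $\tau(\lambda)$ is a source of both crystals.
\end{corollary}

\begin{example}
Let $e=3$, so that $\ell\geq7$. By Example \ref{ex}, the series of $X_{21^4}\otimes\st_3$ in $\GU_{12}(q)$ is $\{X_{432^21}\}$, and that of $X_{21^4}\otimes\st_3^{\otimes2}$ in $\GU_{18}(q)$ is $\{X_{65421},X_{43^42}\}$. This agrees with the tables in the appendix of \cite{N}.
\end{example}

\end{document}
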